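\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\stab}{Stab}

\begin{document}
\title[Parallel Walls in Tubular Groups]{Parallel Walls and Finite Dimensional Cubulations of Tubular Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Tubular groups are fundamental groups of tori joined by cylinders.
 Woodhouse proved that three properties of a cubulation built from an equitable set are equivalent: having infinite dimension, containing an infinite cube, and having a dilated wall.
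 We give a short proof.
 The walls are sorted into parallelism classes.
 Infinitely many classes through one plane give an infinite cube at once, and otherwise a count of orbits in a single class rules out dilation.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A group is \emph{tubular} if it is the fundamental group of a \emph{tubular space}, that is, a compact connected graph of spaces made by gluing the ends of cylinders to closed geodesics in flat tori.
Brady and Bridson found unusual Dehn functions among these groups \cite{BB}, and Cashen studied the quasi-isometries between them \cite{Cashen}.
Wise showed that a tubular group acts freely on a CAT(0) cube complex exactly when the tori carry a system of curves called an \emph{equitable set} \cite{Wise}.
The curves are joined up to form \emph{immersed walls}, and the cube complex is dual to their lifts.
Woodhouse characterized when this complex has finite dimension \cite{W1}, and his criterion underlies later work on virtual specialness \cite{W2, Button, WuYe}.
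The purpose of this paper is to give a simpler proof of it.

\begin{defn}
 A cube complex \emph{contains an infinite cube} if it has cubes $c_0 \subset c_1 \subset c_2 \subset \cdots$ with $\dim c_n = n$.
\end{defn}

\noindent The stabilizer of a horizontal wall has a natural homomorphism to $\Q^*$, and the wall is \emph{dilated} if the image is infinite (Definition~\ref{defn:dilated}).
The following is \cite[Thm~1.2]{W1}, and we obtain it as part of Theorem~\ref{thm:full}.

\begin{thm}[Woodhouse] \label{thm:main}
 Take finitely many immersed walls in a tubular space $X$, and let $C(\wt X, \W)$ be the cube complex dual to their lifts.
 Then these conditions are equivalent:
 \begin{enumerate}
  \item $C(\wt X, \W)$ has infinite dimension.
  \item There is an infinite cube in $C(\wt X, \W)$.
  \item At least one of the immersed walls is dilated.
 \end{enumerate}
\end{thm}

\noindent The main work in \cite{W1} lies in (3)$\Rightarrow$(2), which is proved in two stages.
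First, the translates of a suitable wall under powers of a dilating element are followed through an integer recurrence, to produce large finite sets of crossing walls.
Then an iterated selection turns these sets into an infinite cube.
We need neither stage.
Call two walls parallel if they pass through the same planes of $\wt X$ in the same directions.
If infinitely many parallelism classes meet one plane, then taking an innermost wall from each class gives an infinite cube.
If not, then each class has a positive density, which the stabilizer of a wall must preserve, and so no wall is dilated.

Section~\ref{sec:example} illustrates this, Sections~\ref{sec:cubes} and~\ref{sec:dilation} contain the proof, and Section~\ref{sec:computing} checks that our description of dilation agrees with the original one.
No result of \cite{W1} is assumed.

\subsection{Tubular Spaces and their Walls} \label{sec:background}

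Let $X$ be a tubular space and $G = \pi_1 X$.
The universal cover $\wt X$ is a tree of spaces over the Bass-Serre tree $T$, with a \emph{plane} $\wt X_u$ for each vertex $u$ and a closed \emph{strip} $\wt X_e$ for each edge $e$.
The stabilizers $G_u \cong \Z^2$ and $G_e \cong \Z$ act on these by translations.

We recall Wise's construction.
An equitable set consists of finitely many closed geodesics, called \emph{circles}, in each torus.
They generate a finite index subgroup of its fundamental group, and the two attaching curves of each cylinder have the same number of intersections with the circles, counted with multiplicity.
A circle parallel to an attaching curve is kept disjoint from it.
In each cylinder, match the intersection points at one end with those at the other, and join matched points by \emph{arcs}.
The components $\Lambda$ of the abstract graph formed by the circles and arcs are the \emph{horizontal immersed walls}, and the core curves of the cylinders are the \emph{vertical} ones.
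The term immersed wall always refers to this construction.
We do not assume that circles or attaching curves are primitive.

Fix a finite set of immersed walls.
A \emph{wall} is the image of a lift $\wt\Lambda \to \wt X$ of the universal cover of one of them, and $\W$ is the set of walls.
Vertical walls are pairwise disjoint and miss the planes.
For horizontal $\Lambda$, the cover $\wt\Lambda$ is a tree of lines and arcs.
The arcs on a given line enter distinct strips, so this tree maps to $T$ locally injectively, and hence injectively.
We use the following basic features of the construction, of which the last holds because the immersed walls are compact and finite in number.

\begin{enumerate}
 \item[(W1)] A horizontal wall $W$ lies over a subtree $T_W \subseteq T$.
 It meets $\wt X_u$ in one line of rational slope for each vertex $u$ of $T_W$, and $\wt X_e$ in one arc for each edge $e$ of $T_W$, and it misses all other planes and strips.
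 An edge $e$ at a vertex $u \in T_W$ belongs to $T_W$ exactly when $W \cap \wt X_u$ is not parallel to the line along which $\wt X_e$ is attached.
 \item[(W2)] Each wall is two-sided and divides $\wt X$ into two closed \emph{halfspaces}, one on each side.
 \item[(W3)] A compact set meets finitely many walls.
 The walls meeting $\wt X_u$ form finitely many $G_u$-orbits.
 For horizontal $W$, the group $\stab(W)$ has finitely many orbits of vertices and edges in $T_W$.
\end{enumerate}

Two walls \emph{cross} if each halfspace of one meets each halfspace of the other.
Walls that meet some plane in non-parallel lines cross, and disjoint walls do not \cite[\S2.2]{HW}.
A $0$-cube of Sageev's dual cube complex $C(\wt X, \W)$ is a choice of one halfspace for every wall, such that the chosen halfspaces pairwise intersect and each point of $\wt X$ lies in all but finitely many of them \cite{Sageev, HW}.
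An $n$-cube is spanned by $2^n$ such choices that agree except on $n$ walls.
In particular, those $n$ walls pairwise cross.

\subsection{Relation to Earlier Work}

The closest work is \cite{W1}, which we cite by its arXiv numbering, and we know of no other proof of Theorem~\ref{thm:main}.
Several of our ingredients come from that paper.
Lemma~\ref{lem:dichotomy} is essentially its Lemma~3.2, and passing to an innermost wall appears at the end of its Proposition~3.4.
Lemma~\ref{lem:sliding} and Proposition~\ref{prop:finite} condense its Lemmas~4.2 and~4.8 and Proposition~4.9, including the use of Helly's theorem.
What is new here is the reduction to the number of parallelism classes, the orbit count in Proposition~\ref{prop:density}, and the description of dilation by a gauge.

Dilation is an analogue of the invariant of Rubinstein and Wang for horizontal surfaces in graph manifolds \cite{RW}, which Liu later generalized \cite{Liu}.
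Our description of it is modelled on the modular homomorphism of a group acting on a tree \cite{BK}.
The orbit count is an instance of the familiar principle that an invariant measure forces a modulus to be trivial.

\section{A Guiding Example} \label{sec:example}

We begin with Woodhouse's Example~2.1, which is not needed for the proof.

\begin{exmp} \label{exmp}
 Let $G = \la a,b,t \mid [a,b],\ tat^{-1} = b \ra$, with equitable set $\{a, ab^2\}$.
 There are two arcs, and at the $a$-end of the cylinder both start on the circle $ab^2$.
 One arc $\sigma$ returns to that circle, and the other ends on the circle $a$.

 Fix a plane, and let $W_n$, for $n \in \Z$, be the walls through its consecutive $ab^2$-lines.
 Translation by $a$ shifts the index by $\pm 2$, and translation by $b$ shifts it by $\pm 1$.
 Follow $W_0$ along a lift of $\sigma$ that starts on an $a$-line.
 In the next plane the walls of even index have become consecutive $ab^2$-lines, while those of odd index have become $a$-lines.
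 After $k$ such steps, only the walls $W_n$ with $2^k \mid n$ still run alongside $W_0$.
 Hence $W_1, W_2, W_4, \ldots$ turn away at different steps, and they pairwise cross.

 A periodic family of walls that ran alongside $W_0$ forever would double its density among the $ab^2$-lines at every step, which is impossible.
 Proposition~\ref{prop:density} is the general form of this observation.
\end{exmp}

\section{Infinitely Many Parallelism Classes Yield an Infinite Cube} \label{sec:cubes}

\noindent This section reduces the search for an infinite cube to a finiteness question about an equivalence relation.

\begin{defn}
 Horizontal walls $V$ and $W$ are \emph{parallel} if $T_V = T_W$ and, at every vertex $u$ of this tree, the lines $V \cap \wt X_u$ and $W \cap \wt X_u$ are parallel or equal.
 This is a $G$-invariant equivalence relation.
 A parallelism class \emph{meets} a plane if its walls do.
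\end{defn}

\begin{lem} \label{lem:dichotomy}
 If two walls meet a common plane and are not parallel, then they cross.
\end{lem}

\begin{proof}
 Suppose that $V$ and $W$ meet a common plane and do not cross.
 Then their lines have the same direction at each vertex of the nonempty subtree $T_V \cap T_W$.
 By (W1), the trees $T_V$ and $T_W$ contain the same edges at each such vertex.
 Since both are connected, $T_V = T_W$, and the walls are parallel.
\end{proof}

\begin{prop} \label{prop:cube}
 If infinitely many parallelism classes meet some plane $\wt X_v$, then $C(\wt X, \W)$ contains an infinite cube.
\end{prop}

\begin{proof}
 Fix $x \in \wt X_v$ lying on no wall.
 For each wall $V$, let $V^+$ be the halfspace containing $x$, and let $V^-$ be the other one.
 A given point $p$ lies in $V^-$ for only finitely many $V$, since each such $V$ meets a fixed path from $x$ to $p$.

 Let $\cP_1, \cP_2, \ldots$ be distinct classes meeting $\wt X_v$.
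 By the preceding finiteness, we can choose $W_i \in \cP_i$ with $W_i^-$ maximal under inclusion among $\{V^- \mid V \in \cP_i\}$.
 Then $W_i^-$ meets $V^+$ for every wall $V \neq W_i$:
 \begin{itemize}
  \item If $V$ misses $\wt X_v$, then $V^+$ contains $\wt X_v$, which meets $W_i^-$.
  \item If $V$ meets $\wt X_v$ and $V \notin \cP_i$, then $V$ crosses $W_i$ by Lemma~\ref{lem:dichotomy}.
  \item If $V \in \cP_i$, then $W_i^- \cap V^+ = \emptyset$ would give $W_i^- \subsetneq V^-$, contrary to maximality.
 \end{itemize}
 Moreover, $W_i^-$ meets $W_j^-$ by Lemma~\ref{lem:dichotomy}, and any two halfspaces $V^+$ share the point $x$.
 So for each finite set $F$ of indices we get a $0$-cube by choosing $W_i^-$ for $i \in F$, and $V^+$ for all other walls $V$.
 The $0$-cubes with $F \subseteq \{1, \ldots, n\}$ span an $n$-cube $c_n$, and $c_n \subset c_{n+1}$.
\end{proof}

\section{Dilation and the Dimension of the Cubulation} \label{sec:dilation}

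Let $W$ be a horizontal wall.
We measure how far a translation moves $W$ sideways, in units that are consistent from plane to plane.

\begin{defn}
 A \emph{gauge} for $W$ is a function $\phi \colon \bigcup_{u \in T_W} G_u \to \Q$ whose restriction to each $G_u$ is a homomorphism, with kernel the translations that preserve the line $W \cap \wt X_u$.
\end{defn}

\begin{lem} \label{lem:gauge}
 The wall $W$ has a gauge, unique up to a factor in $\Q^*$.
 It is nonzero on every vertex and edge group of $T_W$.
\end{lem}

\begin{proof}
 Since $W \cap \wt X_u$ has rational slope, there is a homomorphism $G_u \to \Q$ with the required kernel, and it is unique up to scale.
 By (W1) it is nonzero on $G_e \cong \Z$ for each edge $e$ of $T_W$ at $u$.
 So a choice of scale at one end of $e$ agrees on $G_e$ with exactly one choice at the other end.
 Fix the scale at one vertex and propagate it through the tree $T_W$.
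 The resulting homomorphisms define a single function, because an element of two vertex groups lies in every edge group between them.
\end{proof}

If $\phi$ is a gauge and $g \in \stab(W)$, then $a \mapsto \phi(gag^{-1})$ is also a gauge.
Hence there is a unique $R(g) \in \Q^*$ such that
\begin{equation} \label{eq:R}
 \phi(gag^{-1}) = R(g)\,\phi(a) \quad \text{for all } a \text{ in the domain of } \phi.
\end{equation}
It follows from \eqref{eq:R} that $R$ is a homomorphism and does not depend on $\phi$.

\begin{defn} \label{defn:dilated}
 We call $R \colon \stab(W) \to \Q^*$ the \emph{dilation function} of $W$.
 The wall is \emph{dilated} if $R$ has infinite image, or equivalently if $|R(g)| \neq 1$ for some $g$.
 This property is $G$-invariant, so we apply the same term to the immersed wall covered by $W$.
 Vertical walls count as non-dilated.
\end{defn}

\begin{prop} \label{prop:density}
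 If each plane meets only finitely many parallelism classes, then no wall is dilated.
\end{prop}

\begin{proof}
 Let $W$ be a horizontal wall with gauge $\phi$ and parallelism class $\cP$, and let $u$ be a vertex of $T_W$.
 Call $a \in G_u$ \emph{admissible} if $a\cP = \cP$ and $\phi(a) \neq 0$.
 In that case, let $\nu(a)$ be the number of $\la a \ra$-orbits in $\cP$.
 The group $G_u$ permutes the finitely many classes meeting $\wt X_u$, so every $a \in G_u$ with $\phi(a) \neq 0$ has an admissible power.

 Choose an affine function $y \colon \wt X_u \to \mathbb{R}$ with $y(ap) = y(p) + \phi(a)$ for all $a \in G_u$ and $p \in \wt X_u$.
 For $V \in \cP$, it takes a constant value $y(V)$ on the line $V \cap \wt X_u$.
 If $a$ is admissible, then each half-open interval of length $|\phi(a)|$ contains $y(V)$ for exactly one wall $V$ from each $\la a \ra$-orbit in $\cP$.
 These walls all meet one compact segment, so $0 < \nu(a) < \infty$, and
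 \[
  \frac{\nu(a)}{|\phi(a)|} = \lim_{L \to \infty} \frac{\big|\{ V \in \cP \mid 0 \leq y(V) < L \}\big|}{L}.
 \]
 Thus $\nu(a)/|\phi(a)|$ is the same for all admissible $a \in G_u$.
 Every edge group of $T_W$ contains an admissible element, so this ratio is also independent of $u$.

 Now let $g \in \stab(W)$, and let $a$ be admissible.
 Since $g$ preserves $\cP$, the element $gag^{-1}$ is admissible and $\nu(gag^{-1}) = \nu(a)$.
 Therefore $|\phi(gag^{-1})| = |\phi(a)|$, and $|R(g)| = 1$ by \eqref{eq:R}.
\end{proof}

It remains to bound the dimension when there is no dilation.
For a vertex or edge $s$ of $T$, write $G_s^N$ for the subgroup of $N$th powers in $G_s$.
Fix an integer $N \geq 1$ such that, for every horizontal wall $W$:
\begin{enumerate}
 \item[(a)] if $u \in T_W$ and $c \in G_u$ preserves the line $W \cap \wt X_u$, then $c^N W = W$;
 \item[(b)] each nontrivial element of $G_e^N$ moves the arc $W \cap \wt X_e$ off itself, for every edge $e$ of $T_W$.
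\end{enumerate}
Condition (a) holds if $N$ is a multiple of the degree with which each circle covers its image.
Condition (b) holds for all large $N$, as there are finitely many arcs in $X$ and each is compact.

Given a wall $W$ with gauge $\phi$ and a subtree $S \subseteq T_W$, define the subgroup
\[
 D_S = \bigcap_{s \in S} \phi(G_s^N) \leqslant \Q,
\]
where $s$ runs over both vertices and edges.

\begin{lem} \label{lem:sliding}
 For each $t \in D_S$ there is a wall $W_t$ such that $aW = W_t$ whenever $s \in S$, $a \in G_s^N$ and $\phi(a) = t$.
 If $t \neq t'$, then $W_t$ and $W_{t'}$ are disjoint within $\wt X_s$ for every $s \in S$.
\end{lem}

\begin{proof}
 Let $u$ be a vertex of $S$, and suppose that $a, b \in G_u^N$ have $\phi(a) = \phi(b) = t$.
 Then $a^{-1}b = c^N$ with $c \in G_u$ and $\phi(c) = 0$, so $aW = bW$ by (a).
 Thus each vertex of $S$ determines one candidate for $W_t$.
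 The two ends of an edge $e$ determine the same candidate, because $a$ can be chosen in $G_e^N$.
 As $S$ is connected, the first claim follows.

 For the second, take $a, a' \in G_s^N$ with $\phi(a) = t$ and $\phi(a') = t'$.
 Then $\phi(a^{-1}a') \neq 0$, so $a^{-1}a'$ moves $W \cap \wt X_s$ off itself, by the definition of a gauge if $s$ is a vertex and by (b) if $s$ is an edge.
\end{proof}

\begin{prop} \label{prop:finite}
 If no wall is dilated, then $C(\wt X, \W)$ is finite dimensional.
\end{prop}

\begin{proof}
 Let $W$ be a wall meeting a plane $\wt X_v$, with gauge $\phi$.
 Since $R$ takes only the values $\pm 1$, equation \eqref{eq:R} shows that $\phi(G_s^N)$ depends only on the $\stab(W)$-orbit of $s$.
 By (W3), $D_{T_W}$ is therefore an intersection of finitely many nontrivial subgroups of $\Q$, and so is nontrivial.
 Hence
 \[
  K = \{ a \in G_v^N \mid \phi(a) \in D_{T_W} \}
 \]
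 has finite index in $G_v$.
 By Lemma~\ref{lem:sliding} with $S = T_W$, each $K$-translate of $W = W_0$ is equal to $W$ or disjoint from it.
 So the orbit $KW$ consists of pairwise disjoint walls, and $G_vW$ is a union of finitely many translates of $KW$.
 There are finitely many $G_v$-orbits of walls meeting $\wt X_v$, and finitely many $G$-orbits of planes.
 Consequently there is a number $d$ such that the walls meeting any given plane fall into at most $d$ families of pairwise disjoint walls.

 The $n$ walls dual to an $n$-cube pairwise intersect, so at most one of them is vertical.
 The subtrees of the horizontal ones pairwise intersect, and thus share a vertex by Helly's theorem for trees.
 These walls then meet a common plane, and $n \leq d + 1$.
\end{proof}

\begin{thm} \label{thm:full}
 Conditions (1), (2) and (3) of Theorem~\ref{thm:main} are equivalent to one another and to:
 \begin{enumerate}
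  \item[(4)] Some plane meets infinitely many parallelism classes of walls.
 \end{enumerate}
\end{thm}

\begin{proof}
 Propositions~\ref{prop:finite}, \ref{prop:density} and~\ref{prop:cube} give (1)$\Rightarrow$(3), (3)$\Rightarrow$(4) and (4)$\Rightarrow$(2) respectively, and (2)$\Rightarrow$(1) is clear.
\end{proof}

\section{Evaluating the Dilation Function} \label{sec:computing}

We finish by checking that $R$ is the function defined in \cite[Def.~4.3]{W1}.
Let $W$ be a wall meeting $\wt X_v$, let $h \in G_v$ be a nontrivial translation perpendicular to $W \cap \wt X_v$, and let $g \in \stab(W)$.
Let $S \subseteq T_W$ be the segment from $v$ to $gv$.
Nonzero integers $m, n$ are \emph{$g$-shift exponents} if
\[
 h^{mr} W = g h^{nr} g^{-1} W \quad \text{for all } r \in \Z,
\]
and the walls $h^{mr}W$ are pairwise disjoint over $S$.
(In \cite{W1} the equation is written for $r = 1$, and nonzero multiples of shift exponents are again shift exponents.)
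Woodhouse defines the dilation of $g$ to be $m/n$.

\begin{lem}
 There exist $g$-shift exponents, and every pair of them has ratio $R(g)$.
\end{lem}

\begin{proof}
 Write $R(g) = p/q$ with $p, q \in \Z$.
 As $S$ is finite, $D_S$ is nontrivial.
 After multiplying $p$ and $q$ by a common factor, we may assume that both are divisible by $N$ and that $t = p\,\phi(h)$ lies in $D_S$.
 By \eqref{eq:R}, the gauge takes the value $rt$ on both $h^{pr} \in G_v^N$ and $gh^{qr}g^{-1} \in G_{gv}^N$.
 Lemma~\ref{lem:sliding} now shows that $p, q$ are $g$-shift exponents.
 For any other pair $m, n$ we have $h^{pn}W = gh^{qn}g^{-1}W = h^{mq}W$, and comparing lines in $\wt X_v$ gives $pn = mq$.
\end{proof}

The gauge also yields the formula used for computations in \cite[\S5]{W1}.
Let $W$ cover $\Lambda$, and write $\#$ for the geometric intersection number.
If the line $W \cap \wt X_u$ covers the circle $\alpha$, then $|\phi(a)| = \kappa_u \, \#[\alpha, a]$ on $G_u$, for some constant $\kappa_u > 0$.
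Suppose that an arc $\sigma$ of $\Lambda$ runs from the circle $\alpha$ to the circle $\alpha'$, through a cylinder attached along $f$ and $f'$ at the respective ends.
Evaluating $\phi$ on a generator of the edge group shows that crossing a lift of $\sigma$ multiplies $\kappa_u$ by
\[
 \omega(\sigma) = \frac{\#[\alpha, f]}{\#[\alpha', f']}.
\]
For $g \in \pi_1\Lambda$, equation \eqref{eq:R} gives $\kappa_{gv} = |R(g)|\,\kappa_v$.
So $|R(g)|$ is the product of the weights $\omega(\sigma)$ around a loop representing $g$.
The group $\pi_1\Lambda$ acts cocompactly on $W$ and thus has finite index in $\stab(W)$.
Hence $\Lambda$ is dilated exactly when this product differs from $1$ for some loop, which can be tested on a finite generating set.
In Example~\ref{exmp} the arc $\sigma$ closes up to a loop of weight $2$.

\end{document}
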